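# The two-dimensional Bougerol identity follows from its marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin, Dufresne and Yor extended Bougerol's identity in law to the pair formed by a Brownian motion and its local time. We show that their theorem follows from the identities for its two coordinates, by one application of the strong Markov property. Each of these is the classical Bougerol identity in another form. The proof takes about a page, including a proof of Bougerol's identity, and uses no density or transform.

## 1. Introduction

Let $B$ and $\beta$ be independent standard Brownian motions, with local times $L$ and $\lambda$ at $0$, and let

$$A_t=\int_0^t e^{2B_s}\,ds .$$

Bougerol's identity [5] states that, for fixed $t$,

$$\beta(A_t)\overset{d}{=}\sinh B_t . \tag{1}$$

The main theorem of Bertoin, Dufresne and Yor [3] is the following extension.

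**Theorem 1.** For every fixed $t\ge 0$,

$$(\sinh B_t,\ \sinh L_t)\overset{d}{=}\big(\beta(A_t),\ e^{-B_t}\lambda(A_t)\big)\overset{d}{=}\big(e^{-B_t}\beta(A_t),\ \lambda(A_t)\big).$$

### Previous proofs

The proof in [3] compares joint Mellin transforms at an independent exponential time. It uses (1), Girsanov's theorem, and Yor's beta–gamma formula for the exponential functional of Brownian motion with drift. The authors ask, in [3, §1.4], for a proof like the short proof of (1) by Alili, Dufresne and Yor [1].

The simplest previous proof that I know of is due to Hariya and Matsumura [6]. It rests on two formulas. One is the shifted Bougerol identity of Alili and Gruet [2],

$$e^{B_t}\sinh x+\beta(A_t)\overset{d}{=}\sinh(x+B_t)\qquad(x\in\mathbb R), \tag{2}$$

which they prove by the method of [1]. The other is the joint density

$$\mathbb P(B_t\in da,\ L_t\in db)=\frac{|a|+b}{\sqrt{2\pi t^3}}\,e^{-(|a|+b)^2/2t}\,da\,db\qquad(b>0). \tag{3}$$

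They integrate (3) to a two-case formula for $\mathbb P(B_t\le a,\ L_t\ge b)$, apply that formula to both $\beta$ and $B$, and match the results using (2).

### What is new

The proof below uses neither (2) nor (3), nor any other explicit two-dimensional law. It rests on one observation:

> If a process $X$ restarts afresh at its zeros, and a continuous adapted process $K$ increases only on those zeros, then the law of $(X_t,K_t)$ is determined by the separate one-dimensional laws of $X_s$ and $K_s$, $s\le t$.

This is classical when $K$ is the local time of $X$. The new step is to apply it to $X=e^{-B}\beta(A)$ and $K=\lambda(A)$, where $K$ is not the local time of $X$.

Section 2 contains the complete proof. Steps 1 and 2 are essentially the proof of (1) from [1], with time reversal used as in [3, §3.3]. The marginal identity (6) was already known to follow from (1); see [4, §1.1] and [6, Remark 2.1]. Step 3 is the new part. Section 3 compares the proofs, and Section 4 shows that the same argument gives stronger statements.

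## 2. Proof of Theorem 1

We use only the following textbook facts [7]:

- Itô's formula and Lévy's characterization of Brownian motion.
- The scaling, time-reversal and strong Markov properties of Brownian motion.
- The local time $L$ starts from $0$, is continuous and nondecreasing, and is constant on every interval where $B$ has no zero. For fixed $t$, $L_t\overset{d}{=}|B_t|$.

**Setting.** Let $W$ be a Brownian motion independent of $B$, and let $M_t=\int_0^t e^{B_s}dW_s$. Given $B$, the process $M$ is centred Gaussian with covariance $A_{s\wedge t}$, and $A$ is an increasing bijection of $[0,\infty)$. Hence $M\circ A^{-1}$ is a Brownian motion independent of $B$, and we may take it to be $\beta$. Put

$$X_t=e^{-B_t}\beta(A_t)=e^{-B_t}M_t,\qquad K_t=\lambda(A_t).$$

We work in the usual filtration $(\mathcal F_t)$ of $(B,W)$. Both $X$ and $K$ are adapted, the latter because $K_t=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{|M_s|<\varepsilon\}}\,dA_s$.

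**Step 1: Itô's formula.** We have $dX=dW-X\,dB+\frac12X\,dt$, so $d\langle X\rangle=(1+X^2)\,dt$. The function $a=\operatorname{arsinh}$ satisfies $xa'(x)+(1+x^2)a''(x)=0$. Therefore $\gamma=a(X)$ has no drift:

$$d\gamma=\frac{dW-X\,dB}{\sqrt{1+X^2}} .$$

By Lévy's characterization,

$$X=\sinh\gamma,\quad\text{where $\gamma$ is a standard $(\mathcal F_t)$-Brownian motion.} \tag{4}$$

**Step 2: time reversal.** Replacing $(B_s)_{s\le t}$ by the Brownian motion $(B_{t-s}-B_t)_{s\le t}$ exchanges $U=\sqrt{A_t}$ and $V=e^{-B_t}\sqrt{A_t}$. By independence and the scaling of $(\beta,\lambda)$,

$$\big(\beta(A_t),\,e^{-B_t}\lambda(A_t)\big)\overset{d}{=}\big(U\beta(1),V\lambda(1)\big)\overset{d}{=}\big(V\beta(1),U\lambda(1)\big)\overset{d}{=}(X_t,K_t). \tag{5}$$

This is the second equality of the theorem. It also follows that, for every $t$,

$$K_t\overset{d}{=}|\beta(A_t)|\overset{d}{=}|X_t|\overset{d}{=}\sinh|B_t|\overset{d}{=}\sinh L_t . \tag{6}$$

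The two middle equalities come from (5) and (4). The two outer ones come from $\lambda(u)\overset{d}{=}|\beta(u)|$, applied conditionally on $B$, and from $L_t\overset{d}{=}|B_t|$.

**Step 3: restarting.** Fix $y\ge0$ and let $T=\inf\{s:K_s\ge y\}$, so that $\{T\le s\}=\{K_s\ge y\}$. Thus $T$ is a stopping time, and it is finite by (6). Since $X_0=0$ and $K$ is constant near every time at which $X\ne0$, we have $X_T=0$. By (4) and the strong Markov property, $X_{T+\cdot}$ is independent of $T$ and distributed as $\sinh B$. Hence, for all $x\in\mathbb R$,

$$\mathbb P(X_t\le x,\ K_t\ge y)=\int_{[0,t]}\mathbb P(\sinh B_{t-s}\le x)\ \mathbb P(T\in ds). \tag{7}$$

For the same reasons, (7) holds for the pair $(X',K')=(\sinh B,\sinh L)$, with $T'=\inf\{s:K'_s\ge y\}$ in place of $T$. By (6),

$$\mathbb P(T\le s)=\mathbb P(K_s\ge y)=\mathbb P(K'_s\ge y)=\mathbb P(T'\le s)\qquad\text{for all }s.$$

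So the right side of (7) is the same for both pairs, and $(X_t,K_t)\overset{d}{=}(\sinh B_t,\sinh L_t)$. Together with (5), this proves the theorem. ∎

## 3. Comparison with the previous proofs

All three proofs use the time reversal (5). Their other ingredients are as follows.

| | Bertoin–Dufresne–Yor [3] | Hariya–Matsumura [6] | This paper |
|---|---|---|---|
| About $A$ | (1), and the law of the drifted functional at an exponential time | The family of identities (2) | The case $x=0$ only |
| About the law of local time | The joint law of $(B,L)$ at an exponential time | The joint density (3) | $L_t\overset{d}{=}\lvert B_t\rvert$ |
| Passage to two dimensions | Girsanov's theorem and joint Mellin transforms | Matching explicit distribution functions, in two cases | The strong Markov property |

Steps 1 and 2 correspond to the appendix of [6]. They avoid its appeals to uniqueness for stochastic differential equations and to the multidimensional time-change theorem, but that is a minor saving. The main saving is in Step 3, which evaluates no probability and uses no special property of the hyperbolic sine.

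In fact, if the bare statement (1) is granted, as it is in [3], then Step 1 can be deleted. Indeed, (1) and (5) give $X_s\overset{d}{=}\sinh B_s$ for each $s$, and hence (6). Since $M_T=0$,

$$X_{T+s}=e^{-\tilde B_s}\int_0^s e^{\tilde B_r}\,d\tilde W_r,\qquad\text{where }\tilde B=B_{T+\cdot}-B_T,\quad \tilde W=W_{T+\cdot}-W_T .$$

By the strong Markov property of $(B,W)$, the process $X_{T+\cdot}$ is a copy of $X$ independent of $T$, and (7) follows. Thus Theorem 1 is a corollary of Bougerol's original identity, with no further calculation.

Vakeroudis [8, Remark 4.2] deduced from Theorem 1 that the two coordinates are independent at an independent exponential time, and compared this with the Wiener–Hopf factorization. Our proof reverses that deduction: this independence is the Laplace transform in $t$ of (7), and (7) holds for a direct reason.

## 4. What else the argument gives

Nothing in this section is needed for Theorem 1.

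### Identities between processes

Theorem 1 does not hold as an identity between processes [3, 4]. However, Step 3 gives two identities that do involve whole paths. Let $g_t$ be the last zero of $X$ in $[0,t]$, and define $g'_t$ likewise for $X'=\sinh B$.

**Proposition 2.**

(a) For each fixed $y\ge0$,

$$\big(X_t\,\mathbf 1_{\{K_t\ge y\}}\big)_{t\ge0}\overset{d}{=}\big(\sinh B_t\,\mathbf 1_{\{\sinh L_t\ge y\}}\big)_{t\ge0}.$$

(b) For each fixed $t\ge0$,

$$\big(K_t,\ g_t,\ (X_{g_t+s})_{s\ge0}\big)\overset{d}{=}\big(\sinh L_t,\ g'_t,\ (\sinh B_{g'_t+s})_{s\ge0}\big).$$

*Proof.* Step 3 shows that $(T,X_{T+\cdot})\overset{d}{=}(T',X'_{T'+\cdot})$ for each $y$. The two processes in (a) are the same measurable function of these two pairs.

On the event $\{K_t\ge y\}=\{T\le t\}$ we have $g_t\ge T$, because $X_T=0$. So on this event $(g_t,X_{g_t+\cdot})$ is a measurable function of $(T,X_{T+\cdot})$, and the same function serves for the primed objects. Hence, for every bounded measurable $F$ and every $y\ge 0$,

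$$\mathbb E\big[F(g_t,X_{g_t+\cdot});\,K_t\ge y\big]=\mathbb E\big[F(g'_t,X'_{g'_t+\cdot});\,K'_t\ge y\big].$$

This proves (b). ∎

### Jump intensities

Part (b) gives the equality of jump intensities in [3, Theorem 2], which has a separate proof there. Let $\omega$ and $\omega'$ be the right-continuous inverses of $K$ and $K'$. In the notation of [3], they are distributed as $H_{\sigma_\cdot}$ and $\sigma_{a(\cdot)}$.

**Corollary 3** ([3]). For measurable $\Gamma:\mathbb R_+^3\to\mathbb R_+$ with $\Gamma(\cdot,0,\cdot)=0$,

$$\mathbb E\sum_{y\ge0}\Gamma(\omega_{y-},\Delta\omega_y,y)=\mathbb E\sum_{y\ge0}\Gamma(\omega'_{y-},\Delta\omega'_y,y).$$

*Proof.* The support of $d\lambda$ is exactly the zero set of $\beta$ [7, Chapter VI, §2]. So the jump intervals of $\omega$ are the excursion intervals of $X$. If $d_t$ denotes the first zero of $X$ after $t$, then

$$\sum_{y\ge0}\Gamma(\omega_{y-},\Delta\omega_y,y)=\int_{\{t:\,X_t\ne0\}}\frac{\Gamma(g_t,\ d_t-g_t,\ K_t)}{d_t-g_t}\,dt .$$

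The same holds for the primed objects. Take expectations, and apply Tonelli's theorem and Proposition 2(b). ∎

### Local times at other levels

The argument also recovers the generalization in [6, Theorem 1.2]. Write $L^c$ and $\lambda^c$ for the local times at level $c$.

**Corollary 4** ([6]). For fixed $t\ge0$ and $x\in\mathbb R$, with $z=\sinh x$,

$$\begin{aligned}
\big(\sinh(x+B_t),\ \sinh(|x|+L^{-x}_t)-|z|\big)
&\overset{d}{=}\big(e^{-B_t}(z+\beta(A_t)),\ \lambda^{-z}(A_t)\big)\\
&\overset{d}{=}\big(ze^{B_t}+\beta(A_t),\ e^{-B_t}\lambda^{-ze^{B_t}}(A_t)\big).
\end{aligned}$$

*Proof.* Now let $(X'_t,K'_t)$ denote the first vector and $(X_t,K_t)$ the second. Step 1 gives $X=\sinh(x+\gamma)$ for a standard $(\mathcal F_t)$-Brownian motion $\gamma$. As in [6, Remark 2.1], the standard identity $L^c_u\overset{d}{=}(|B_u|-|c|)^+$ and (1) give

$$K_s\overset{d}{=}(|\beta(A_s)|-|z|)^+\overset{d}{=}(\sinh|B_s|-|z|)^+\overset{d}{=}K'_s .$$

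Step 3 applies unchanged for $y>0$, and the case $y=0$ is the identity $X_t\overset{d}{=}X'_t$. This proves the first equality.

By scaling, the second vector has the law of $\big(zV/U+V\beta(1),\ U\lambda^{-z/U}(1)\big)$. The third has the law of the same expression with $U$ and $V$ exchanged, and $(U,V)\overset{d}{=}(V,U)$ by Step 2. ∎

## References

Section and statement numbers for [3], [4], [6] and [8] refer to the arXiv versions.

1. L. Alili, D. Dufresne and M. Yor, Sur l'identité de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift. In M. Yor (ed.), *Exponential Functionals and Principal Values Related to Brownian Motion*, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997, 3–14.
2. L. Alili and J.-C. Gruet, An explanation of a generalized Bougerol's identity in terms of hyperbolic Brownian motion. Same volume, 15–33.
3. J. Bertoin, D. Dufresne and M. Yor, Some two-dimensional extensions of Bougerol's identity in law for the exponential functional of linear Brownian motion. *Rev. Mat. Iberoam.* 29 (2013), 1307–1324. arXiv:1201.1495.
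4. J. Bertoin and M. Yor, Retrieving information from subordination. arXiv:1005.3187.
5. Ph. Bougerol, Exemples de théorèmes locaux sur les groupes résolubles. *Ann. Inst. H. Poincaré Sect. B* 19 (1983), 369–391.
6. Y. Hariya and Y. Matsumura, On two-dimensional extensions of Bougerol's identity in law. *Electron. Commun. Probab.* 28 (2023), 1–7. doi:10.1214/23-ECP510. arXiv:2208.11954.
7. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
8. S. Vakeroudis, Bougerol's identity in law and extensions. *Probab. Surveys* 9 (2012), 411–437. arXiv:1201.5823.
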